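\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.75cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\dm}{\,d\mathfrak{m}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\mce}{\mathcal{E}}
\newcommand{\mch}{\mathcal{H}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcb}{\mathcal{B}}

\begin{document}

\title[Stable solutions to the fractional Lane-Emden system]{Stable solutions to the fractional Lane-Emden system:\\ the Joseph-Lundgren threshold and its failure at high order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider positive solutions to the system
\[\Ds u=v^p,\quad \Ds v=u^q\quad\text{in }\R^n,\qquad p,q\ge1,\ pq>1.\]
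For every $0<s<1$, we prove that a stable solution exists if and only if $(p,q)$ lies on or above the Joseph-Lundgren curve. No symmetry or growth condition is imposed. Solutions that are stable outside a compact set exist precisely there and on the critical Sobolev hyperbola. We then show that this classification is false at high order. For every sufficiently large $s$, integer or not, there are a dimension and exponents strictly below the Joseph-Lundgren curve for which the system has a bounded radial stable solution.
\end{abstract}

\maketitle

\section{Introduction}
Let $0<s<n/2$, $1\le p\le q$ and $pq>1$. This paper concerns the system
\begin{equation}\label{eq-main}
\Ds u=v^p,\quad \Ds v=u^q,\quad u,v>0\quad\text{in }\R^n.
\end{equation}
Put $N=n-2s$, and let $K(x)=g_{n,s}|x|^{-N}$ be the fundamental solution of $\Ds$. By a {\it solution} we mean a pair of positive continuous functions such that
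\begin{equation}\label{eq-int}
u=K*v^p,\qquad v=K*u^q.
\end{equation}
Solutions are smooth. For $0<s<1$, they are exactly the classical solutions of \eqref{eq-main} with the usual tail condition \cite[Proposition 1.1]{MW}.

Entire solutions are the profiles of singularities. Choi and Kim \cite{CK} proved that minimal energy solutions in a bounded domain blow up as $(p,q)$ approaches the critical hyperbola
\begin{equation}\label{eq-sob}
\frac1{p+1}+\frac1{q+1}=\frac{n-2s}{n},
\end{equation}
and that the profile is an extremal of the Hardy-Littlewood-Sobolev inequality. Below the hyperbola there is no profile at all, by the recent preprints \cite{O} for $s=1$ and \cite{MW} for $0<s<1$. Our aim is to find all exponents that admit a stable profile, or a profile that is stable outside a compact set, as those extremals are.

\medskip
Write
\[P=pv^{p-1},\qquad Q=qu^{q-1},\qquad T\psi=\sqrt Q\;K*(\sqrt P\,\psi).\]
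We call $(u,v)$ {\it stable in an open set $D$} if
\begin{equation}\label{eq-st}
\int\phi\,T\psi\,dx\le\|\phi\|_{L^2}\|\psi\|_{L^2}\quad\text{for all }\phi,\psi\ge0\text{ vanishing outside }D,
\end{equation}
and {\it stable} if this holds with $D=\R^n$. Condition \eqref{eq-st} says that the second variation of the dual energy is nonnegative. For $s\le1$, stability is often defined by the existence of a positive supersolution of the linearized system in $\R^n$ \cite{Mo, Co}. That property implies \eqref{eq-st}; see Subsection \ref{subsec-st}.

Set
\[\alpha=\frac{2s(p+1)}{pq-1},\quad \beta=\frac{2s(q+1)}{pq-1},\quad \theta=\beta-\alpha,\quad \delta=\frac{N-\alpha-\beta}2.\]
Then $p\beta=\alpha+2s$, $q\alpha=\beta+2s$ and $0\le\theta\le2s$, and \eqref{eq-sob} means $\delta=0$. For $0<\gamma<N$ one has
\begin{equation}\label{eq-lam}
K*|x|^{-\gamma-2s}=\frac{|x|^{-\gamma}}{\lambda(\gamma)},\qquad
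\lambda(\gamma)=\lambda(N-\gamma)=4^s\,\frac{\Gamma(\frac\gamma2+s)\,\Gamma(\frac{N-\gamma}2+s)}{\Gamma(\frac\gamma2)\,\Gamma(\frac{N-\gamma}2)}.
\end{equation}
When $\delta>0$, the system has a singular solution $(C_1|x|^{-\alpha},C_2|x|^{-\beta})$. It is stable if $(p,q)$ lies {\it on or above the Joseph-Lundgren curve}, that is, if
\begin{equation}\label{eq-JL}
\delta>0\quad\text{and}\quad \lambda(\alpha+\delta)^2\ge pq\,\lambda(\alpha)\lambda(\beta).
\end{equation}

For a single equation with $s=1$, the corresponding exponent comes from Joseph and Lundgren \cite{JL}, and Farina \cite{F} proved that it is the threshold for stable solutions. Monotonicity formulas gave the same conclusion for $s=2$ \cite{DDWW}, for $0<s<1$ \cite{DDW} and for $1<s<2$ \cite{FW}. For the system with $s=1$, Chen, Dupaigne and Ghergu \cite{CDG} introduced the curve and showed that it is the threshold for radial solutions. Nonradial solutions were studied in \cite{Co, HHM, MY, DGH, HZ}, and their classification is the subject of the recent preprint \cite{X}. We claim nothing for $s=1$. For the fractional system with $1<p<q$, we know only of the partial results on stable solutions of Duong and Nguyen \cite{DN}.

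\medskip
Our first two theorems settle the problem for $0<s<1$.
\begin{thm}\label{thm-1}
Assume that $0<s<1$, $n>2s$, $1\le p\le q$ and $pq>1$. Then \eqref{eq-main} has a stable solution if and only if \eqref{eq-JL} holds. In that case it has a bounded radial stable solution.
\end{thm}

\begin{thm}\label{thm-2}
Under the same assumptions, \eqref{eq-main} has a solution that is stable outside a compact set if and only if \eqref{eq-sob} or \eqref{eq-JL} holds.
\end{thm}
\noindent Theorem \ref{thm-1} also yields universal pointwise bounds for local stable solutions below the curve; see Corollary \ref{cor-univ}.

We use no monotonicity formula. The usual tool for systems is a scalar inequality with potential $\sqrt{PQ}$, found in \cite{CG, DFS}. It discards the ratio of the two components of a linearized supersolution, and so it loses the difference between $\lambda(N/2)$ and $\lambda(\alpha+\delta)=\lambda((N-\theta)/2)$. We recover this difference in Lemma \ref{lem-key}, using a test function that depends on the ratio. The way in which we combine one estimate for $u$ with one for $v$ is taken from Hajlaoui, Harrabi and Mtiri \cite{HHM}.

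\medskip
In all the results above, the homogeneous singular solution decides whether stable solutions exist. For systems of high order this is no longer true.
\begin{thm}\label{thm-3}
There is $s_0$ with the following property. For every real $s\ge s_0$, there exist an integer $n>2s$ and exponents $p=q>1$ such that
\[\delta>0,\qquad pq\,\lambda(\alpha)\lambda(\beta)\ge s^{2/5}\lambda(\alpha+\delta)^2,\]
and \eqref{eq-main} has a bounded radial stable solution.
\end{thm}
\noindent In particular, for polyharmonic Lane-Emden systems of high order, the curve is not the threshold even among radial solutions. The example comes from a discretely self-similar solution whose two sources concentrate on alternating spherical shells. We do not compute $s_0$, and we leave open the range $1<s<s_0$ and the case $p<1$.

\medskip
Section \ref{sec-pre} collects preliminaries. Section \ref{sec-bdd} excludes bounded stable solutions below the curve. Theorems \ref{thm-1} and \ref{thm-2} are proved in Section \ref{sec-proof}, and Theorem \ref{thm-3} in Section \ref{sec-high}. Appendix \ref{app} verifies the inequalities between parameters used in Section \ref{sec-bdd}.

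\bigskip
\noindent\textbf{Notations.}

\noindent - $B_R(x)$ is a ball in $\R^n$, $B_R=B_R(0)$, and $B_R^+$ is the half-ball in $\R^{n+1}_+$ centered at the origin.

\noindent - $1_D$ is the characteristic function of $D$, and $\langle x\rangle=(1+|x|^2)^{1/2}$.

\noindent - $C$ denotes a positive constant whose value may change.

\section{Preliminaries}\label{sec-pre}
The first two subsections are valid for all $0<s<n/2$.

\subsection{Stability}\label{subsec-st}
The system and \eqref{eq-st} are invariant under translations and under
\begin{equation}\label{eq-scale}
(u,v)\mapsto(R^\alpha u(R\,\cdot),R^\beta v(R\,\cdot)).
\end{equation}
Stability passes to pointwise limits by Fatou's lemma, and to smaller pairs because $p,q\ge1$. Stability in $\R^n\setminus\{0\}$ is the same as stability in $\R^n$.

Suppose that positive functions $\Phi,\Psi$, finite almost everywhere, satisfy
\begin{equation}\label{eq-schur}
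\Phi\ge K*(P\Psi),\qquad \Psi\ge K*(Q\Phi).
\end{equation}
Then $(u,v)$ is stable by the Schur test, which is used similarly in \cite{LS}. Indeed, the square of the left-hand side of \eqref{eq-st} is at most
\[\int\phi^2\,\frac{K*(P\Psi)}{\Phi}\,dx\cdot\int\psi^2\,\frac{K*(Q\Phi)}{\Psi}\,dx.\]
For $s\le1$, positive supersolutions of the linearized system in $\R^n$ satisfy \eqref{eq-schur}, by comparison in large balls. The following is a converse.

\begin{lem}\label{lem-super}
Let $(u,v)$ be a stable solution, $0<\Lambda<1$ and $R>0$. There are positive bounded smooth functions $\Phi,\Psi$ on $\R^n$ with
\[\Ds\Phi\ge\Lambda P\Psi,\qquad \Ds\Psi\ge\Lambda Q\Phi\quad\text{in }B_R.\]
\end{lem}
\begin{proof}
Take $\eta\in C_c^\infty(\R^n)$ with $1_{B_R}\le\eta\le1$, and consider
\[\Phi=K*(\Lambda\eta^2P\Psi+\eta),\qquad \Psi=K*(\Lambda\eta^2Q\Phi+\eta).\]
This is a linear system for $(\eta\sqrt Q\,\Phi,\eta\sqrt P\,\Psi)$ in $L^2\times L^2$, whose operator has norm at most $\Lambda$. The Neumann series gives a nonnegative solution. The coefficients belong to $C_c^\infty$, so the usual bootstrap shows that $\Phi$ and $\Psi$ are bounded and smooth.
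\end{proof}

\subsection{Blow-up analysis}
We call $(u,v)$ a {\it local solution in $D$} if $u=K*f$ and $v=K*g$ with $f,g\ge0$, the functions $u,v$ are positive and continuous in $D$, and $f=v^p$, $g=u^q$ in $D$. Put $S[u,v]=u^{1/\alpha}+v^{1/\beta}$.

\begin{lem}\label{lem-cpt}
Let $(u_k,v_k)$ be local solutions in $B_{R_k}$ that are stable there, with $R_k\to\infty$. Suppose that $S[u_k,v_k]\le2$ in $B_{R_k}$, and that $S[u_k,v_k](x_k)=1$ for a bounded sequence $x_k$. Then a subsequence converges locally uniformly to a bounded stable solution of \eqref{eq-main}.
\end{lem}
\begin{proof}
For $R\le R_k$, write $u_k=K*(1_{B_R}v_k^p)+w_{k,R}$. The function $w_{k,R}$ is the potential of a nonnegative function that vanishes in $B_R$. Hence $|\nabla w_{k,R}|\le2Nw_{k,R}/R\le C/R$ in $B_{R/2}$. The same holds for $v_k$, so a subsequence converges locally uniformly to a bounded pair $(u,v)\ne(0,0)$.

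Letting $R\to\infty$ gives $u=K*v^p+\ell_1$ and $v=K*u^q+\ell_2$, with constants $\ell_i\ge0$. The potential of a positive constant is infinite, so $\ell_1=\ell_2=0$. Thus $(u,v)$ is positive, and it is stable as a pointwise limit.
\end{proof}

\begin{cor}\label{cor-univ}
Suppose that \eqref{eq-main} has no bounded stable solution. Then there is $C=C(n,s,p,q)$ such that every local solution in $D\ne\R^n$ that is stable in $D$ satisfies
\[S[u,v](x)\le C\,\mathrm{dist}(x,\partial D)^{-1}\quad\text{in }D.\]
In particular, \eqref{eq-main} has no stable solution.
\end{cor}
\begin{proof}
Otherwise the doubling lemma \cite[Lemma 5.1]{PQS} gives such solutions in sets $D_k$, and points $x_k$, with the following property. If $S_k=S[u_k,v_k](x_k)$, then $B_{k/S_k}(x_k)\subset D_k$ and $S[u_k,v_k]\le2S_k$ in this ball. After rescaling, Lemma \ref{lem-cpt} gives a contradiction. For the last assertion, take $D=B_R$ and let $R\to\infty$.
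\end{proof}

The next lemma turns a singular stable solution into a regular one. It uses minimal solutions, in the spirit of Brezis and V\'azquez \cite{BV}.
\begin{lem}\label{lem-desing}
Let $\delta>0$. Suppose that $u_*,v_*$ are positive and continuous in $\R^n\setminus\{0\}$, solve \eqref{eq-int} there, are stable, and satisfy $S[u_*,v_*]\le C|x|^{-1}$. Then \eqref{eq-main} has a bounded stable solution. It can be taken radial if $u_*$ and $v_*$ are radial.
\end{lem}
\begin{proof}
We may assume that $(u_*,v_*)$ is unbounded, since otherwise it is the required solution. For $0<\ell<1$, let $D_\ell=\{1\le|x|\le(1-\ell)^{-1}\}$ and consider
\[u=K*(1_{B_1}v^p+\ell1_{D_\ell}v_*^p),\qquad v=K*(1_{B_1}u^q+\ell1_{D_\ell}u_*^q).\]
The pair $(u_*,v_*)$ is a supersolution. By Jensen's inequality, so is the bounded pair $(u_**\varrho,v_**\varrho)$, where $\varrho$ is a mollifier concentrated enough that $v_*^p*\varrho\ge\ell v_*^p$ and $u_*^q*\varrho\ge\ell u_*^q$ on $D_\ell$. Monotone iteration from zero gives a bounded continuous minimal solution $(u_\ell,v_\ell)\le(u_*,v_*)$. It is a stable local solution in $B_1$, and it is radial if $(u_*,v_*)$ is. As $\ell\uparrow1$, it increases to a pair $(u_1,v_1)$.

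Let $P,Q,T$ be associated with $(u_*,v_*)$, and set
\[\phi=1_{B_1}\sqrt Q\,(u_*-u_1),\qquad \psi=1_{B_1}\sqrt P\,(v_*-v_1).\]
These functions belong to $L^2$, because $u_*^{q+1}+v_*^{p+1}\le C|x|^{2\delta-n}$. By convexity, $\phi\le1_{B_1}T\psi$ and $\psi\le1_{B_1}T^*\phi$. If $\psi\ne0$, then $T\psi>0$ outside $B_1$, and so $\|\phi\|_2<\|T\psi\|_2\le\|\psi\|_2\le\|\phi\|_2$. Therefore $\psi=\phi=0$.

It follows that $S_\ell=\max_{\overline{B_1}}S[u_\ell,v_\ell]\to\infty$. A maximum point $x_\ell$ satisfies $S_\ell|x_\ell|\le C$. Rescale by \eqref{eq-scale} with $R=1/S_\ell$ and apply Lemma \ref{lem-cpt}.
\end{proof}

\subsection{The extension}
Let $0<s<1$. On $\R^{n+1}_+$, write $X=(x,y)$, $r=|X|$, $e_r=X/r$ and $d\mathfrak m=\kappa_sy^{1-2s}dX$. In polar coordinates, $d\mathfrak m=r^{N+1}dr\,d\varsigma$ for a finite measure $\varsigma$ on the hemisphere. Integrals in $dx$ are taken over $\{y=0\}$. A {\it test function} is a continuous compactly supported function on $\overline{\R^{n+1}_+}$ with gradient in $L^2(d\mathfrak m)$.

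Let $\tilde w$ denote the Poisson extension of a function $w\in L^1(\langle x\rangle^{-n-2s}dx)$. Suppose that $w$ is smooth near the part of the support of a test function $\zeta$ lying in $\{y=0\}$. Then $\tilde w$ is continuous and has finite energy near that support, and for the appropriate $\kappa_s>0$ we have \cite{CS, CaS}
\begin{equation}\label{eq-ext}
\int\nabla\tilde w\cdot\nabla\zeta\dm=\int\zeta\,\Ds w\,dx.
\end{equation}
The Poisson kernel is a probability density. Hence, for $w\ge0$ and $A\ge1$, Jensen's inequality gives
\begin{equation}\label{eq-jensen}
\int_{B_R^+}\tilde w^A\dm\le CR^{2-2s}\sup_{x_0}\int_{B_R(x_0)}w^A\,dx.
\end{equation}

Let $\Phi,\Psi$ be positive functions of the above kind, and put $\chi=\log(\tilde\Psi/\tilde\Phi)$ and $\Xi=(\tilde\Phi\tilde\Psi)^{1/2}$. Applying \eqref{eq-ext} with the test functions $\zeta^2/\tilde\Phi$ and $\zeta^2/\tilde\Psi$, and averaging, we get
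\begin{equation}\label{eq-picone}
\frac12\int\Big(\frac{\Ds\Phi}\Phi+\frac{\Ds\Psi}\Psi\Big)\zeta^2dx
=\int\Big(|\nabla\zeta|^2-\frac{\zeta^2}4|\nabla\chi|^2-\Xi^2\Big|\nabla\frac\zeta\Xi\Big|^2\Big)\dm.
\end{equation}
In particular, the pair from Lemma \ref{lem-super} satisfies
\begin{equation}\label{eq-st2}
\frac\Lambda2\int(Pe^\chi+Qe^{-\chi})\zeta^2dx\le\int\Big(|\nabla\zeta|^2-\frac{\zeta^2}4|\nabla\chi|^2\Big)\dm
\end{equation}
for test functions supported in $\{r<R\}$. Dropping the last term and letting $\Lambda\to1$, we find that every stable solution satisfies
\begin{equation}\label{eq-st1}
\int\sqrt{PQ}\,\zeta^2dx\le\int|\nabla\zeta|^2\dm.
\end{equation}

For $0<\gamma<N$, the extension of $|x|^{-\gamma}$ has the form $E_\gamma=r^{-\gamma}h_\gamma$. Here $h_\gamma$ is homogeneous of degree zero, positive and continuous on the closed hemisphere, and equal to $1$ on $\{y=0\}$. The change of variables $z\mapsto z/|z|^2$ in the Poisson integral gives $h_\gamma=h_{N-\gamma}$. Since the Poisson integral is convex in $\gamma$, it follows that
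\begin{equation}\label{eq-h}
h_\gamma\text{ is nonincreasing in }\gamma\in(0,N/2].
\end{equation}

\section{Nonexistence of Bounded Stable Solutions}\label{sec-bdd}
This section proves the main step.
\begin{prop}\label{prop-main}
If $0<s<1$ and \eqref{eq-JL} fails, then \eqref{eq-main} has no bounded stable solution.
\end{prop}
Throughout the section, $(u,v)$ is a bounded stable solution. Given $M\ge\alpha+\beta+2s$, we put $A_1=M/\alpha$ and $A_2=M/\beta$.

\subsection{An unweighted estimate}
\begin{lem}\label{lem-pt}
Let $f_1,f_2>0$ satisfy $f_1f_2=pq$. For numbers $U,V>0$, define $\xi=(pq\,U^{q-1}V^{p-1})^{1/2}$ and $e^{2\tau}=f_1V^{p+1}/(f_2U^{q+1})$. There is $C_*>0$, independent of $U$ and $V$, such that
\[U^{A_1}\Big(\frac\xi{\cosh\tau}-f_1\frac{V^p}U\Big)+C_*V^{A_2}\Big(\frac\xi{\cosh\tau}-f_2\frac{U^q}V\Big)\ge0.\]
\end{lem}
\begin{proof}
Let $j=M/(\alpha+\beta+2s)\ge1$ and $C_*=(f_1/f_2)^j$. Then $C_*V^{A_2}=e^{2j\tau}U^{A_1}$, $f_1V^p/U=\xi e^\tau$ and $f_2U^q/V=\xi e^{-\tau}$. The left-hand side therefore equals
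\[2\xi U^{A_1}e^{j\tau}\Big(\frac{\cosh j\tau}{\cosh\tau}-\cosh(j-1)\tau\Big)=2\xi U^{A_1}e^{j\tau}\tanh\tau\,\sinh(j-1)\tau\ge0.\qedhere\]
\end{proof}

The next estimate is a nonlocal version of those in \cite{HHM} and \cite[Section 2]{LS}.
\begin{lem}\label{lem-apriori}
Let $M=\alpha+\beta+8s$ and $F=u^{A_1}+v^{A_2}$. Then
\[\|F\|_{L^{n/N}(B_R(x_0))}\le CR^{N-M}\quad\text{for all }x_0\in\R^n,\ R>0,\]
where $C$ depends only on $n,s,p,q$.
\end{lem}
\begin{proof}
By scaling, we may take $R=1$. Put $m=\sup_{x_0}\int_{B_1(x_0)}F$, which is finite. By Lemma \ref{lem-par}(i), there are $f_i>A_i^2/(4(A_i-1))$ with $f_1f_2=pq$. Let $W_1=\tilde u^{A_1/2}$ and $W_2=\tilde v^{A_2/2}$. Take a smooth cutoff $\eta$ that equals $1$ on $B_1^+$ and vanishes for $r\ge2$.

Using $\eta^2\tilde u^{A_1-1}$ in \eqref{eq-ext}, we obtain
\[\int\eta^2u^{A_1}\frac{v^p}u\,dx=\frac{4(A_1-1)}{A_1^2}\int\eta^2|\nabla W_1|^2\dm+\frac4{A_1}\int\eta W_1\nabla\eta\cdot\nabla W_1\dm.\]
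Subtract $f_1$ times this identity from \eqref{eq-st1} with $\zeta=\eta W_1$. By Young's inequality, for some $\ep>0$,
\[\int\eta^2u^{A_1}\Big(\sqrt{PQ}-f_1\frac{v^p}u\Big)dx+\ep\int\eta^2|\nabla W_1|^2\dm\le C\int|\nabla\eta|^2W_1^2\dm.\]
Add $C_*$ times the analogous inequality for $v$. The sum of the boundary terms is nonnegative by Lemma \ref{lem-pt}. Hence \eqref{eq-jensen} and the trace Sobolev inequality give $\|F\|_{L^{n/N}(B_1(x_0))}\le Cm$ for $x_0=0$, and for every $x_0$ by translation.

Let $I_1$ and $I_2$ be the integrals of $u^q$ and $v^p$ over $B_1(x_0)$. By \eqref{eq-int}, $I_2^q\le CI_1$ and $I_1^p\le CI_2$. Since $pq>1$, we get $I_1+I_2\le C$, and so $\int_{B_1(x_0)}F^{1/A_1}\le C$. Interpolating between the exponents $1/A_1<1$ and $n/N>1$ gives $m\le Cm^\vartheta$ for some $\vartheta<1$. Thus $m\le C$.
\end{proof}

If $\delta<4s$, then $N<\alpha+\beta+8s$, and letting $R\to\infty$ proves Proposition \ref{prop-main}. For the rest of the section we assume that
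\[\delta\ge4s,\qquad c^2<pq\,ab,\qquad\text{where }a=\lambda(\alpha),\ b=\lambda(\beta),\ c=\lambda(\alpha+\delta),\]
and we fix
\[M=\alpha+\beta+3s.\]
With this new value of $M$, Lemma \ref{lem-apriori}, H\"older's inequality and \eqref{eq-jensen} give
\begin{equation}\label{eq-growth}
\int_{B_R^+}(\tilde u^{A_1}+\tilde v^{A_2})\dm\le CR^{N+2-M}\quad\text{for all }R>0.
\end{equation}

\subsection{A refined stability inequality}
From now on, test functions vanish near the origin. Define
\[\Theta=(E_{\alpha+\delta}E_{\beta+\delta})^{1/2}=r^{-N/2}h_{\alpha+\delta},\qquad
\mch(\zeta)=\int\Big(|\nabla\zeta|^2-\frac{\theta^2}{4r^2}\zeta^2\Big)\dm.\]
Apply \eqref{eq-picone} to the pair $(|x|^{-\alpha-\delta},|x|^{-\beta-\delta})$, for which $\chi=-\theta\log r$. Together with Hardy's inequality in the variable $r$, this gives
\begin{equation}\label{eq-H}
\frac{N^2-\theta^2}4\int\frac{\Theta^2\varphi^2}{r^2}\dm\le\mch(\Theta\varphi)=c\int\frac{\varphi^2}{|x|^n}\,dx+\int\Theta^2|\nabla\varphi|^2\dm
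\end{equation}
for every test function $\varphi$. Also, if $h$ is a bounded function of $e_r$, then
\begin{equation}\label{eq-null}
\int r^{-N-1}h\,\partial_r\varphi\dm=0.
\end{equation}

Let $\eta=\eta(r)\ge0$ be Lipschitz, with compact support in $(0,\infty)$. Let $W$ be a positive continuous function on $\overline{\R^{n+1}_+}\setminus\{0\}$ with locally finite energy. We write
\[\mce(W)=\int\Theta^2W|\eta'|\big(\eta|\nabla W|+W|\eta'|+r^{-1}\eta W\big)\dm,\qquad
\mck=1+\frac{\theta^2}{M^2}+\frac{8\theta^2}{N^2-2\theta^2}.\]
The constants below do not depend on $\eta$.

\begin{lem}\label{lem-key}
Let $\omega=\omega_0+\frac{2\theta}M\log W-\theta\log r$, where $\omega_0\in\R$. Then
\[\int\frac{\sqrt{PQ}}{\cosh(\omega+\frac12\log(P/Q))}\,\frac{\eta^2W^2}{|x|^N}\,dx
\le c\int\frac{\eta^2W^2}{|x|^n}\,dx+\mck\int\Theta^2\eta^2|\nabla W|^2\dm+C\mce(W).\]
\end{lem}
\begin{proof}
Fix $\Lambda<1$, and take $\chi$ as in \eqref{eq-st2} with $R$ larger than the support of $\eta$. Set
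\[\varphi=\eta W,\qquad w=\chi-\omega,\qquad \nu=\frac w{2\sqrt2},\qquad \sigma=\tanh\nu,\qquad \mu=\frac\theta M.\]
We apply \eqref{eq-st2} with $\zeta=\Theta\varphi/\cosh\nu$.

\medskip\noindent\textbf{Step 1.} Put $P'=Pe^\omega$ and $Q'=Qe^{-\omega}$. Since $\cosh\nu\le\cosh(w/2)$, the Cauchy-Schwarz inequality gives
\[\frac{Pe^\chi+Qe^{-\chi}}{2\cosh^2\nu}\ge\frac{2(P'e^w+Q'e^{-w})}{(e^{w/2}+e^{-w/2})^2}\ge\frac2{1/P'+1/Q'}=\frac{\sqrt{PQ}}{\cosh(\omega+\frac12\log(P/Q))}.\]
Hence the left-hand side of \eqref{eq-st2} is at least $\Lambda$ times the integral to be estimated.

\medskip\noindent\textbf{Step 2.} Since $\Theta\varphi=\zeta\cosh\nu$ and $\Theta\sigma\varphi=\zeta\sinh\nu$, we have
\[\zeta^2=(\Theta\varphi)^2-(\Theta\sigma\varphi)^2,\qquad
|\nabla\zeta|^2=|\nabla(\Theta\varphi)|^2-|\nabla(\Theta\sigma\varphi)|^2+\zeta^2|\nabla\nu|^2.\]
With $Y=\mu\nabla\log W$, we also have $\frac12\nabla\chi=\sqrt2\,\nabla\nu+Y-\frac\theta{2r}e_r$. The right-hand side of \eqref{eq-st2} therefore equals
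\begin{equation}\label{eq-four}
\mch(\Theta\varphi)-\mch(\Theta\sigma\varphi)+\int\zeta^2\big(|\nabla\nu|^2-|\sqrt2\,\nabla\nu+Y|^2\big)\dm+\theta\int\frac{\zeta^2}r\big(\sqrt2\,\partial_r\nu+Y\cdot e_r\big)\dm.
\end{equation}
The bracket in the third term is $|Y|^2-|\nabla\nu+\sqrt2\,Y|^2$. So this term is at most
\[\mu^2\int\Theta^2(1-\sigma^2)\eta^2|\nabla W|^2\dm.\]
Since $\zeta^2\partial_r\nu=\Theta^2\varphi^2\partial_r\sigma$, the fourth term is
\[\theta\int\frac{\Theta^2}r\big(\sqrt2\,\varphi^2\partial_r\sigma+\mu(1-\sigma^2)\eta^2W\partial_rW\big)\dm.\]
We apply \eqref{eq-null} to $\sigma\varphi^2$ and to $\varphi^2$. Because $|\sigma|\le1$, the fourth term becomes
\[-\theta\int\frac{\Theta^2}r\,(2\sqrt2+\mu\sigma)\,\sigma\varphi\,\eta\,\partial_rW\dm+O(\mce(W)).\]
By \eqref{eq-H}, the second term of \eqref{eq-four} is at most $-\frac{N^2-\theta^2}4\int\Theta^2\sigma^2\varphi^2r^{-2}\dm$. Completing the square in $\sigma\varphi/r$, we bound the sum of the second and fourth terms by
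\[\kappa\int\Theta^2(2\sqrt2+\mu\sigma)^2\eta^2|\nabla W|^2\dm+C\mce(W),\qquad \kappa=\frac{\theta^2}{N^2-\theta^2}<1.\]
The first term is given by the identity in \eqref{eq-H}. Altogether, the coefficient of $\Theta^2\eta^2|\nabla W|^2$ is at most
\[1+\mu^2+\max_{z\in\R}\big[\kappa(2\sqrt2+z)^2-z^2\big]=1+\mu^2+\frac{8\kappa}{1-\kappa}=\mck.\]
The resulting inequality does not involve $\chi$, so we may let $\Lambda\to1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop-main}}
Define
\[U=\tilde u/E_\alpha,\qquad V=\tilde v/E_\beta,\qquad W_1=U^{A_1/2},\qquad W_2=V^{A_2/2}.\]
Take $f_1,f_2$ from Lemma \ref{lem-par}(ii). On $\{y=0\}$, let $\xi$ and $\tau$ be as in Lemma \ref{lem-pt}.

\medskip\noindent\textbf{Step 1: the equations.} For a test function $Z$, apply \eqref{eq-ext} to $u$ with the test function $E_\alpha Z$, and to $|x|^{-\alpha}$ with the test function $\tilde uZ$. Subtracting gives
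\[\int|x|^{-2\alpha-2s}(V^p-aU)Z\,dx=\int E_\alpha^2\,\nabla U\cdot\nabla Z\dm.\]
Choose $Z=r^{2\alpha-N}\eta^2U^{A_1-1}$. The term in which the derivative falls on $r^{2\alpha-N}$ is a multiple of $\int r^{-N-1}h_\alpha^2\,\eta^2\partial_r(U^{A_1})\dm$. It is $O(\mce(W_1))$ by \eqref{eq-null}. The term in which it falls on $\eta^2$ is also $O(\mce(W_1))$.

Since $\alpha\le\beta\le\alpha+\delta\le N/2$, \eqref{eq-h} shows that $r^{-N}h_\alpha^2\ge\Theta^2$ and $r^{-N}h_\beta^2\ge\Theta^2$. Consequently,
\begin{equation}\label{eq-eq}
\int\Big(\frac{V^p}U-a\Big)\frac{\eta^2W_1^2}{|x|^n}\,dx\ge\frac{4(A_1-1)}{A_1^2}\int\Theta^2\eta^2|\nabla W_1|^2\dm-C\mce(W_1).
\end{equation}
The same inequality holds with $U^q/V$, $b$, $A_2$ and $W_2$.

\medskip\noindent\textbf{Step 2: stability.} On $\{y=0\}$ we have $\sqrt{PQ}=|x|^{-2s}\xi$. Recall that $\beta(p-1)=2s-\theta$ and $\alpha(q-1)=2s+\theta$. For $W=W_1$ in Lemma \ref{lem-key}, these relations give
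\[\omega+\tfrac12\log\frac PQ=\frac{p-1}2\Big(\log V-\frac\beta\alpha\log U\Big)+\text{const}=\frac{p-1}{p+1}\,\tau,\]
where the last equality fixes $\omega_0$. For $W=W_2$, we obtain $\frac{q-1}{q+1}\tau$ in the same way. In both cases the hyperbolic cosine is at most $\cosh\tau$. Hence, for $i=1,2$,
\begin{equation}\label{eq-stab}
\int\Big(\frac\xi{\cosh\tau}-c\Big)\frac{\eta^2W_i^2}{|x|^n}\,dx\le\mck\int\Theta^2\eta^2|\nabla W_i|^2\dm+C\mce(W_i).
\end{equation}

\medskip\noindent\textbf{Step 3: conclusion.} Subtract $f_1$ times \eqref{eq-eq} from \eqref{eq-stab} with $i=1$, and add $C_*$ times the corresponding inequality for $i=2$. The nonlinear terms have a nonnegative sum by Lemma \ref{lem-pt}. The strict inequalities in Lemma \ref{lem-par}(ii) leave
\[\sum_{i=1}^2\Big(\int\frac{\eta^2W_i^2}{|x|^n}\,dx+\int\Theta^2\eta^2|\nabla W_i|^2\dm\Big)\le C\sum_{i=1}^2\mce(W_i).\]
Let $d\mathfrak n=\Theta^2r^{-2}(W_1^2+W_2^2)\dm$. By \eqref{eq-H} with $\varphi=\eta W_i$, and by Young's inequality, we deduce
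\begin{equation}\label{eq-hardy}
\int\eta^2\,d\mathfrak n\le C\int r^2|\eta'|^2\,d\mathfrak n.
\end{equation}
By \eqref{eq-growth}, $\mathfrak n(\{R<r<2R\})\le C$ for all $R>0$. Thus $I_\ep=\int\min\{r,1/r\}^{2\ep}d\mathfrak n$ is positive and finite for every $\ep>0$. Insert $\eta=(\min\{r,1/r\}^\ep-\ell)_+$ into \eqref{eq-hardy} and let $\ell\downarrow0$. We obtain $I_\ep\le C\ep^2I_\ep$, which is impossible for small $\ep$. \qed

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}}\label{sec-proof}
\begin{proof}[Proof of Theorem \ref{thm-1}]
If \eqref{eq-JL} fails, we apply Proposition \ref{prop-main} and Corollary \ref{cor-univ}.

Suppose that \eqref{eq-JL} holds. Choose $C_1,C_2>0$ with $C_2^p=\lambda(\alpha)C_1$ and $C_1^q=\lambda(\beta)C_2$. By \eqref{eq-lam}, the pair $(C_1|x|^{-\alpha},C_2|x|^{-\beta})$ solves \eqref{eq-int} away from the origin. Its potentials are $P=P_0|x|^{\theta-2s}$ and $Q=Q_0|x|^{-\theta-2s}$, where $P_0Q_0=pq\lambda(\alpha)\lambda(\beta)$. So \eqref{eq-schur} holds with $\Phi=P_0|x|^{-\alpha-\delta}$ and $\Psi=\lambda(\alpha+\delta)|x|^{-\beta-\delta}$. Lemma \ref{lem-desing} completes the proof.
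\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
Under \eqref{eq-JL}, existence follows from Theorem \ref{thm-1}. Under \eqref{eq-sob}, an extremal of the Hardy-Littlewood-Sobolev inequality gives a smooth solution with $u\in L^{q+1}$ and $v\in L^{p+1}$ \cite{L, H}. By that inequality and H\"older's inequality, the left-hand side of \eqref{eq-st} is at most
\[C\|u\|_{L^{q+1}(D)}^{(q-1)/2}\|v\|_{L^{p+1}(D)}^{(p-1)/2}\|\phi\|_2\|\psi\|_2.\]
Since $q>1$, this solution is stable outside a large ball.

Now suppose that \eqref{eq-JL} fails and that $(u,v)$ is stable outside a compact set. We show that $\delta=0$. Corollary \ref{cor-univ} gives $u\le C\langle x\rangle^{-\alpha}$ and $v\le C\langle x\rangle^{-\beta}$.

\medskip\noindent\textbf{Step 1.} We claim that $u^{q+1}+v^{p+1}\in L^1(\R^n)$ if $\delta\ne0$. For $\delta<0$, this follows from the above bounds.

Let $\delta>0$. As $R\to\infty$, the rescalings \eqref{eq-scale} are bounded by $C(|x|^{-\alpha},|x|^{-\beta})$. By \eqref{eq-int}, they are also equicontinuous on compact subsets of $\R^n\setminus\{0\}$. Every limit is stable, and it solves \eqref{eq-int} away from the origin by dominated convergence. By Lemma \ref{lem-desing} and Theorem \ref{thm-1}, every limit is zero. Hence $u=o(|x|^{-\alpha})$ at infinity.

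Fix $\gamma$ with $\delta<\gamma<N-\beta$. For $\ep>0$, put
\[m_1=\sup\frac{\langle x\rangle^\alpha u}{\langle x\rangle^{-\gamma}+\ep},\qquad m_2=\sup\frac{\langle x\rangle^\beta v}{\langle x\rangle^{-\gamma}+\ep}.\]
Both numbers are finite. We use the estimate $K*\langle x\rangle^{-\kappa-2s}\le C\langle x\rangle^{-\kappa}$, valid for $0<\kappa<N$. The first equation gives $m_1\le Cm_2$. Since $q>1$, for every $\vartheta>0$ we have $u^q\le\vartheta\langle x\rangle^{-\alpha(q-1)}u$ outside a ball. So the second equation gives $m_2\le C_\vartheta+C\vartheta m_1$. The constants are independent of $\ep$.

Taking $\vartheta$ small and letting $\ep\to0$, we get $u\le C\langle x\rangle^{-\alpha-\gamma}$ and $v\le C\langle x\rangle^{-\beta-\gamma}$. Thus $u^{q+1}+v^{p+1}\le C\langle x\rangle^{-n-2(\gamma-\delta)}$, which proves the claim.

\medskip\noindent\textbf{Step 2.} Suppose that $\delta\ne0$. By Step 1 and \eqref{eq-int}, the three integrals $\int u^{q+1}$, $\int v^{p+1}$ and $\iint u^q(x)K(x-z)v^p(z)$ are finite and equal. For a vector field $Y\in C_c^1(\R^n;\R^n)$,
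\[\int\mathrm{div}\,Y\Big(\frac{u^{q+1}}{q+1}+\frac{v^{p+1}}{p+1}\Big)dx=N\iint\frac{(Y(x)-Y(z))\cdot(x-z)}{|x-z|^2}\,u^q(x)K(x-z)v^p(z)\,dx\,dz.\]
To see this, write the left-hand side as $-\int(u^qY\cdot\nabla u+v^pY\cdot\nabla v)$ and insert \eqref{eq-int}. The differentiation is justified by first replacing $K$ with $g_{n,s}(|x|^2+\ep)^{-N/2}$.

Take $Y=x\eta(x/R)$, where $\eta$ is a cutoff equal to $1$ near the origin. These fields are uniformly Lipschitz, so dominated convergence as $R\to\infty$ yields \eqref{eq-sob}. This contradicts $\delta\ne0$.
\end{proof}

\section{Proof of Theorem \ref{thm-3}}\label{sec-high}
In this section $s$ is large, and $C$, $\kappa$ and the implied constants are positive and absolute. Choose the integer $n$ so that $8\log_2s\le N<8\log_2s+1$, and let $p=q=1+8s/N$. Then
\begin{equation}\label{eq-p}
\alpha=\beta=\delta=\frac N4,\qquad \frac{2^{N/8}}N\le p\le2^{N/8}.
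\end{equation}
Put $\ep=1/N$ and $h=\frac12\log3$, so that $\tanh h=\frac12$ and $\cosh^2h=\frac43$.

\subsection{The radial kernel}
Let $F$ be bounded on $\R$ and $0<\gamma<N$. Polar coordinates give
\begin{equation}\label{eq-rad}
K*\big(|x|^{-\gamma-2s}F(\log|x|)\big)=C_0|x|^{-\gamma}(k_\gamma*F)(\log|x|),
\end{equation}
where $C_0=C_0(n,s)>0$ and
\[k_\gamma(t)=3^{-N/8}\,e^{(\gamma-N/2)t}\Big(\frac{\cosh h}{\cosh t}\Big)^{N/2}\mathsf e(t),\qquad
\mathsf e(t)=\frac1{|\mathbb S^{n-1}|}\int_{\mathbb S^{n-1}}\Big(1-\frac{\omega_1}{\cosh t}\Big)^{-N/2}d\omega.\]
The average is an even convex function of the parameter $1/\cosh t$. Hence $\mathsf e$ is continuous and, by the Beta integral and Stirling's formula,
\[1\le\mathsf e(t)\le\mathsf e(0)=2^{-N/2}\frac{\Gamma(\frac{n-1-N}2)\,\Gamma(n-1)}{\Gamma(\frac{n-1}2)\,\Gamma(n-1-\frac N2)}=1+O\Big(\frac{N^2}n\Big)=1+O(e^{-\kappa N}).\]

The function $\ell(t)=\frac12\log\cosh t+\frac t4$ is strictly convex. It has its minimum at $-h$, and $\ell''(-h)=\frac38$. We have
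\[k_\alpha(t)=\mathsf e(t)G(t+h),\qquad G(t)=e^{-N(\ell(t-h)-\ell(-h))}.\]
Thus $G$ increases on $(-\infty,0]$, decreases on $[0,\infty)$, and satisfies
\begin{equation}\label{eq-G}
G(t)\le e^{-\kappa N|t|}\ \text{ for }|t|\ge\tfrac14;\qquad G=1-O(\ep)\ \text{ and }-\tfrac N2\le G''\le-\tfrac N4\ \text{ for }|t|\le5\ep.
\end{equation}

By \eqref{eq-lam} and \eqref{eq-rad}, $\lambda(\gamma)^{-1}=C_0\int k_\gamma$. Now $\int k_\alpha\le C$. Integrating over $|t|\le\ep$ also gives $\int k_{N/2}\ge\kappa N^{-1}(16/27)^{N/8}$. Since $\log_2(32/27)>1/5$, it follows from \eqref{eq-p} that
\begin{equation}\label{eq-below}
\frac{p\,\lambda(\alpha)}{\lambda(N/2)}\ge\frac\kappa{N^2}\Big(\frac{32}{27}\Big)^{N/8}\ge s^{1/5}.
\end{equation}
This is the inequality stated in Theorem \ref{thm-3}.

\subsection{A periodic solution}
\begin{lem}\label{lem-per}
There are $L\in[h-2\ep,h+2\ep]$ and a positive continuous $2L$-periodic function $W$ such that, with $Z=\int_{-L}^LW^p$,
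\begin{equation}\label{eq-W}
W(t)=Z^{-1}(k_\alpha*W^p)(t-L),
\end{equation}
\begin{equation}\label{eq-mass}
\int_{|t|\le\ep}W^{p-1}dt\le2Z,\qquad \int_{\ep<|t|\le L}W^{p-1}dt\le4e^{-N^2}Z.
\end{equation}
\end{lem}
\begin{proof}
Let $\mathcal M$ be the set of probability measures $\mu$ on $[-1,1]$ with $\mu(\{|t|>\ep\})\le e^{-N}$. It is convex and weak-$*$ compact. For $\mu\in\mathcal M$ and $|L-h|\le2\ep$, define
\[W(t)=\sum_{j\in\mathbb Z}\int k_\alpha(t-L-\tau+2jL)\,d\mu(\tau),\qquad W_0(t)=\int_{|\tau|\le\ep}G(t-L+h-\tau)\,d\mu(\tau).\]
For $|t|\le L$, $|\tau|\le\ep$ and $j\ne0$, we have $|t-L+h-\tau+2jL|\ge|j|/2$. Hence \eqref{eq-G} gives
\[W=W_0+O(e^{-\kappa N})\quad\text{on }[-L,L].\]

The function $W_0$ increases for $t\le L-h-\ep$ and decreases for $t\ge L-h+\ep$. On the interval $|t-L+h|\le2\ep$, it satisfies $W_0=1-O(\ep)$ and $-N/2\le W_0''\le-N/5$. So it has a unique maximum point $t_*$, and $|t_*-L+h|\le\ep$. Moreover,
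\[W_0(t)\le W_0(t_*)-\frac1{160N}\ \text{ if }|t-t_*|\ge\frac\ep4,\qquad W_0(t)\ge W_0(t_*)-\frac1{N^3}\ \text{ if }|t-t_*|\le\ep^2.\]
Since $p$ is exponentially large in $N$, for $p'\in\{p-1,p\}$ we obtain
\begin{equation}\label{eq-conc}
\int_{\{|t|\le L,\ |t-t_*|\ge\ep/4\}}W^{p'}\le CN^2\Big(1-\frac\kappa N\Big)^{p-1}\int_{-L}^LW^{p'}\le e^{-N^2}\int_{-L}^LW^{p'}.
\end{equation}

Let $\mu'$ be the probability measure proportional to $1_{[-L,L]}W^pdt$, and let $m$ be its barycenter. By \eqref{eq-conc}, $|m-t_*|\le\ep/2$. Hence the translate $\mu''$ of $\mu'$ by $-m$ belongs to $\mathcal M$, and $|L-m-h|\le2\ep$. Therefore $(\mu,L)\mapsto(\mu'',L-m)$ maps $\mathcal M\times[h-2\ep,h+2\ep]$ into itself. The map is continuous, because $k_\alpha$ is continuous and decays exponentially.

By the Schauder-Tychonoff theorem, it has a fixed point. There $m=0$ and $\mu=\mu'$, which gives \eqref{eq-W}. Also $|t_*|\le\ep/2$, and $W\ge1/2$ on $[-\ep,\ep]$ by \eqref{eq-G}. Now \eqref{eq-mass} follows from \eqref{eq-conc}.
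\end{proof}

\subsection{Stability}
Let $V=(C_0Z)^{-1/(p-1)}W$ and $U=V(\cdot+L)$. By \eqref{eq-W} and periodicity, $U=C_0k_\alpha*V^p$ and $V=C_0k_\alpha*U^p$. So by \eqref{eq-rad}, the radial functions
\[u_*=|x|^{-\alpha}U(\log|x|),\qquad v_*=|x|^{-\alpha}V(\log|x|)\]
solve \eqref{eq-int} away from the origin, and $S[u_*,v_*]\le C_s|x|^{-1}$.

Let $\psi$ be the $2L$-periodic function equal to $1$ on $[-\ep,\ep]$ and to $e^N$ on the rest of $[-L,L]$. Put
\[\Psi=|x|^{-N/2}\psi(\log|x|),\qquad \Phi=|x|^{-N/2}\psi(\log|x|+L).\]
By \eqref{eq-rad} and periodicity, both inequalities in \eqref{eq-schur} reduce to
\begin{equation}\label{eq-final}
\frac pZ\int_{-L}^LJ(t-\tau)W^{p-1}(\tau)\psi(\tau)\,d\tau\le\psi(t),\qquad J(t)=\sum_{j\in\mathbb Z}k_{N/2}(t-L+2jL).
\end{equation}
Since $k_{N/2}\le2(\cosh t)^{-N/2}$, we have $J\le C$ everywhere. If $|t|\le2\ep$, every argument of $k_{N/2}$ in the sum has modulus at least $h-4\ep$, and therefore $J(t)\le C3^{-N/8}$.

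By \eqref{eq-mass} and \eqref{eq-p}, the left-hand side of \eqref{eq-final} is at most $Cp\le e^N$ for all $t$. For $|t|\le\ep$, it is at most
\[Cp\,\big(3^{-N/8}+e^{N-N^2}\big)\le C(2/3)^{N/8}<1.\]
This proves \eqref{eq-final}, so $(u_*,v_*)$ is stable. Lemma \ref{lem-desing} gives a bounded radial stable solution. Together with \eqref{eq-below}, this proves Theorem \ref{thm-3}. \qed

\appendix
\section{The Choice of Parameters}\label{app}
We keep the notation of Section \ref{sec-bdd}. In this appendix, $x$ and $y$ denote the numbers $x=\alpha+2s$ and $y=\beta+2s$. Thus $pq=xy/(\alpha\beta)$.

\begin{lem}\label{lem-par}
\textnormal{(i)} If $M=\alpha+\beta+8s$, then $A_1^2A_2^2<16pq(A_1-1)(A_2-1)$.

\noindent\textnormal{(ii)} Suppose that $0<s<1$, $\delta\ge4s$, $c^2<pq\,ab$ and $M=\alpha+\beta+3s$. Then there are $f_1,f_2>0$ such that
\[f_1f_2=pq,\qquad f_1a>c,\qquad f_2b>c,\qquad \frac{4f_i(A_i-1)}{A_i^2}>\mck\quad(i=1,2).\]
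\end{lem}
\begin{proof}
(i) By homogeneity, we may divide $\alpha$, $\beta$ and $M$ by $s$, so that $0\le\theta\le2$. Put $X=\alpha+4$ and $Y=\beta+4$. The claim becomes
\[(X^2+2\alpha)(Y^2+2\beta)>(XY+\theta^2/4)^2.\]
The left-hand side exceeds $X^2Y^2+2\theta X^2$. The right-hand side is at most $X^2Y^2+\theta(XY+\frac12)$. Finally, $XY+\frac12\le2X^2$, because $X\ge4$ and $Y\le X+2$.

\medskip\noindent(ii) Set $f_1=\max\{c/a,x/\alpha\}$ and $f_2=pq/f_1=\min\{pq\,a/c,y/\beta\}$. It suffices to prove all the strict inequalities other than $f_1a>c$, since we may then increase $f_1$ slightly.

\medskip\noindent\textbf{Step 1.} Let $\mcb(t)=2^s\Gamma(\frac t2+s)/\Gamma(\frac t2)$. This function is increasing and log-concave, and $\mcb(t)/t$ is log-convex because $s<1$. These facts follow from the monotonicity of $(\log\Gamma)'$ and $(\log\Gamma)''$. We have $\lambda(\gamma)=\mcb(\gamma)\mcb(N-\gamma)$, and so
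\[\frac{ax}\alpha=\mcb(\alpha+2)\mcb(\beta+2\delta),\qquad \frac{by}\beta=\mcb(\beta+2)\mcb(\alpha+2\delta),\qquad c=\mcb(\alpha+\delta)\mcb(\beta+\delta).\]
If $\delta\le2$, then $by/\beta>c$ by monotonicity. If $\delta>2$, then $by/\beta\ge ax/\alpha$ by log-concavity, and hence $(by/\beta)^2\ge pq\,ab>c^2$. Since also $pq\,a/c>c/b$, we obtain $f_2b>c$.

The function $\lambda(\gamma)/(\gamma(N-\gamma))$ is log-convex and symmetric about $N/2$. So it is nonincreasing on $(0,N/2]$. With $Z=N-\beta\ge x+6s$, this gives $a/b\ge(\alpha/\beta)(1+\theta/Z)$. Moreover, $pq\,a/c>(pq\,a/b)^{1/2}$ and $y^2\ge xy(1+\theta/Z)$. Therefore $\beta f_2\ge\sqrt{xy(1+\theta/Z)}$, while $\alpha f_1\ge x$.

\medskip\noindent\textbf{Step 2.} Now divide all lengths by $s$. Then $x\ge2$, $Z\ge x+6$, $0\le\theta\le2$, $M=2x-1+\theta$ and $N=Z+x-2+\theta$. By Step 1, it remains to show that $\mck<\min\{R_1,R_2\}$, where
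\[R_1=\frac{4x(x+\theta+1)}{M^2},\qquad R_2=\frac{4(x+1)\sqrt{x(x+\theta)(1+\theta/Z)}}{M^2}.\]
Fix $x$ and $Z$. Then $\mck$ increases with $\theta$. The logarithmic derivatives of $R_1$ and $R_2$ in $\theta$ are at most $\frac1{x+\theta}-\frac2M<0$. So we may assume that $\theta=2$.

Put $z=(x+6)/Z\in(0,1]$. Since $Z/((Z+x)^2-8)$ decreases in $Z$,
\[M^2\mck=(2x+1)^2+4+\frac{32(2x+1)^2}{(Z+x)^2-8}\le4x^2+4x+5+\frac{8(2x+1)^2}{x^2+6x+7}\,z<\Pi(z),\]
where $\Pi(z)=4x^2+4x+5+(4.6x-0.4)z$. The last inequality amounts to $4.6x^3-4.8x^2-2.2x-10.8>0$, which holds for $x\ge2$.

First, $M^2R_1=4x^2+12x>4x^2+8.6x+4.6=\Pi(1)\ge\Pi(z)$. Second,
\[M^2R_2=4(x+1)\sqrt{x(x+2)\Big(1+\frac{2z}{x+6}\Big)}\]
is concave in $z$, so it suffices to compare it with $\Pi$ at $z=0$ and $z=1$. At $z=0$, it is at least $4(x+1)(x+0.8)>\Pi(0)$. At $z=1$, it is at least $4(x+1)(x+1.15)=\Pi(1)$, because
\[x(x+2)(x+8)-(x+6)(x+1.15)^2=1.7x^2+0.8775x-7.935>0\quad\text{for }x\ge2.\qedhere\]
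\end{proof}

\begin{thebibliography}{99}
\bibitem{BV} H. Brezis and J. L. V\'azquez, \emph{Blow-up solutions of some nonlinear elliptic problems}, Rev. Mat. Univ. Complut. Madrid \textbf{10} (1997), 443--469.
\bibitem{CaS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians, I}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{31} (2014), 23--53.
\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{An extension problem related to the fractional Laplacian}, Comm. Partial Differential Equations \textbf{32} (2007), 1245--1260.
\bibitem{CDG} W. Chen, L. Dupaigne and M. Ghergu, \emph{A new critical curve for the Lane-Emden system}, Discrete Contin. Dyn. Syst. \textbf{34} (2014), 2469--2479.
\bibitem{CK} W. Choi and S. Kim, \emph{Minimal energy solutions to the fractional Lane-Emden system, I: Existence and singularity formation}, arXiv:1610.02853.
\bibitem{X} \emph{Classification for stable solutions of the H\'enon-Lane-Emden system}, preprint, arXiv:2612.33227.
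\bibitem{Co} C. Cowan, \emph{Liouville theorems for stable Lane-Emden systems and biharmonic problems}, Nonlinearity \textbf{26} (2013), 2357--2371.
\bibitem{CG} C. Cowan and N. Ghoussoub, \emph{Regularity of semi-stable solutions to fourth order nonlinear eigenvalue problems on general domains}, Calc. Var. Partial Differential Equations \textbf{49} (2014), 291--305.
\bibitem{DDWW} J. D\'avila, L. Dupaigne, K. Wang and J. Wei, \emph{A monotonicity formula and a Liouville-type theorem for a fourth order supercritical problem}, Adv. Math. \textbf{258} (2014), 240--285.
\bibitem{DDW} J. D\'avila, L. Dupaigne and J. Wei, \emph{On the fractional Lane-Emden equation}, Trans. Amer. Math. Soc. \textbf{369} (2017), 6087--6104.
\bibitem{DN} A. T. Duong and V. H. Nguyen, \emph{Liouville type theorems for fractional elliptic problems}, arXiv:2004.12609.
\bibitem{DFS} L. Dupaigne, A. Farina and B. Sirakov, \emph{Regularity of the extremal solutions for the Liouville system}, in Geometric Partial Differential Equations, CRM Series \textbf{15} (2013), 139--144.
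\bibitem{DGH} L. Dupaigne, M. Ghergu and H. Hajlaoui, \emph{Asymptotically homogeneous solutions of the supercritical Lane-Emden system}, arXiv:2312.07097.
\bibitem{F} A. Farina, \emph{On the classification of solutions of the Lane-Emden equation on unbounded domains of $\R^N$}, J. Math. Pures Appl. \textbf{87} (2007), 537--561.
\bibitem{FW} M. Fazly and J. Wei, \emph{On finite Morse index solutions of higher order fractional Lane-Emden equations}, Amer. J. Math. \textbf{139} (2017), 433--460.
\bibitem{HHM} H. Hajlaoui, A. Harrabi and F. Mtiri, \emph{Liouville theorems for stable solutions of the weighted Lane-Emden system}, arXiv:1511.06736.
\bibitem{H} F. Hang, \emph{On the integral systems related to Hardy-Littlewood-Sobolev inequality}, Math. Res. Lett. \textbf{14} (2007), 373--383.
\bibitem{HZ} L.-H. Huang and W. Zou, \emph{Liouville-type theorems for stable solutions of the H\'enon-Lane-Emden system}, arXiv:2512.16566.
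\bibitem{JL} D. D. Joseph and T. S. Lundgren, \emph{Quasilinear Dirichlet problems driven by positive sources}, Arch. Rational Mech. Anal. \textbf{49} (1973), 241--269.
\bibitem{LS} Y. Li and P. Souplet, \emph{Liouville theorem for monotone solutions of the Lane-Emden system in a half-space}, arXiv:2611.02113.
\bibitem{L} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983), 349--374.
\bibitem{MW} L. Mei and J. Wei, \emph{A proof of the fractional Lane-Emden conjecture}, arXiv:2610.10188.
\bibitem{Mo} M. Montenegro, \emph{Minimal solutions for a class of elliptic systems}, Bull. London Math. Soc. \textbf{37} (2005), 405--416.
\bibitem{MY} F. Mtiri and D. Ye, \emph{Liouville theorems for stable at infinity solutions of Lane-Emden system}, Nonlinearity \textbf{32} (2019), 910--926.
\bibitem{O} OpenAI, \emph{The subcritical H\'enon-Lane-Emden conjecture}, preprint (2026), github.com/openai/math.
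\bibitem{PQS} P. Pol\'a\v cik, P. Quittner and P. Souplet, \emph{Singularity and decay estimates in superlinear problems via Liouville-type theorems, I}, Duke Math. J. \textbf{139} (2007), 555--579.
\end{thebibliography}

\end{document}
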